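# Long wavelength instability of uniform shear flow for the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long wavelength instability of thermostatted uniform shear flow has so far been inferred from hydrodynamic approximations and simulations. It is proved here for the Boltzmann equation itself, for cutoff Maxwell molecules in two and three dimensions. Every steady shear state of finite temperature, however large the shear rate, has a growing mode at each sufficiently small wavenumber $k$. If a velocity moment of order above $8/3$ is finite, the growth rate is asymptotically $\frac12(ck^2)^{1/3}$, with $c$ given in closed form. The instability persists for heavier velocity tails.

PACS numbers: 47.20.Ft, 05.20.Dd, 51.10.+y

Few states far from equilibrium can be examined directly at the kinetic level, and uniform shear flow is the best studied of them. Its flow velocity is $ay\,e_x$, and its density and temperature are constant. Lees–Edwards boundary conditions [1] drive the flow, while a friction force removes the viscous heat. Lee, Dufty, Montanero, Santos, and Lutsko [2] found that this state is unstable at long wavelengths. They used the Navier–Stokes equations and, at larger shear rates, a gradient expansion and simulations of the BGK model. Later papers [3,4] identified the feedback responsible and obtained a growth rate proportional to $k^{2/3}$ for a thermostat that responds to the local state. The same formal expansion has been applied to inelastic gases [5], and the conclusion has been questioned for two-dimensional fluids [6]. Rigorous work on the Boltzmann equation has constructed the sheared state at small shear rates [7–9] and proved stability in a box of fixed size [9], either without a thermostat or with a friction that does not follow the local flow.

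To our knowledge, the instability has not been proved for the Boltzmann equation at any shear rate. At large shear rates even a formal derivation meets an obstacle. The heat flux in a gradient expansion involves fourth moments of the reference state, and for Maxwell molecules these diverge beyond a critical shear rate [10]. The purpose of this paper is to prove the instability with no closure, no gradient expansion, and no smallness condition on the shear rate. The exact dispersion relation is reduced to a quartic equation. Heat conduction enters only its $s^3$ coefficient at leading order, and that coefficient cannot restore stability.

Let the dimension be $d=2$ or $3$, and consider distributions $f(y,v,t)$ with $v$ measured relative to $ay\,e_x$. The boundary conditions are then periodic in $y$, and

$$\partial_tf+v_y\partial_yf-av_y\partial_{v_x}f-\alpha(n)\nabla\cdot[(v-u)f]=Q(f,f).\tag{1}$$

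Here $\nabla=\nabla_v$, $n=\langle f,1\rangle$, and $nu=\langle f,v\rangle$, where brackets denote integration over $v$. The collision operator is defined by

$$\langle Q(f,f),\phi\rangle=\iint f(dv)f(dv_*)\int b(\hat g\cdot\sigma)[\phi(v')-\phi(v)]\,d\sigma,\tag{2}$$

with $g=v-v_*$ and $v',v_*'=\frac12(v+v_*\pm|g|\sigma)$. The kernel $b\ge0$ is any integrable function, normalized by $\int b\,d\sigma=1$. The particle mass and the mean density are one. We write $\alpha=\alpha(1)>0$, $\alpha'=\alpha'(1)$, and

$$Av=\alpha v+av_ye_x,\qquad D=Av\cdot\nabla .$$

A *steady shear state* is a probability measure $G$ that solves (1) independently of $y$ and $t$, has the symmetries $v\to-v$ and $v_z\to-v_z$ of the flow, and has temperature $T=\langle G,|v|^2\rangle/d\in(0,\infty)$. Its pressure tensor $P=\langle G,vv\rangle$ obeys the closed equation [11]

$$AP+PA^T+\nu(P-TI)=0,\qquad \nu=\frac{d}{2(d-1)}\int b(\hat g\cdot\sigma)[1-(\hat g\cdot\sigma)^2]\,d\sigma.\tag{3}$$

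Hence $P$ is positive definite, and

$$P_{yy}=\frac{\nu T}{\nu+2\alpha},\qquad d\,\alpha(\nu+2\alpha)^2=\nu a^2.\tag{4}$$

The constant that governs the instability is

$$c=2(\alpha-\alpha')P_{yy}.\tag{5}$$

For the constant friction of Ref. [2], $c=2\alpha\nu T/(\nu+2\alpha)$. The local thermostat of Refs. [3,4] imposes the second of Eqs. (4) with $\nu$ replaced by $\nu n$. It gives $\alpha'=\alpha(2\alpha-\nu)/(\nu+6\alpha)$ and $c=4\alpha\nu T/(\nu+6\alpha)$. Both thermostats have $\alpha'<\alpha$.

Now consider a small perturbation $e^{st+iky}H(v)$ of $G$. Define

$$K\phi(v)=\int G(dv_*)\int b(\hat g\cdot\sigma)[\phi(v')+\phi(v_*')]\,d\sigma,\tag{6}$$

together with $L\phi=K\phi-\langle G,\phi\rangle-(1+D)\phi$ and $\Theta(\phi)=\frac12\langle G,v\cdot\nabla\phi\rangle$. The linearization of (1) is

$$\langle H,(s+ikv_y-L)\phi\rangle=\alpha u\cdot\langle G,\nabla\phi\rangle-2\alpha'n\,\Theta(\phi)\tag{7}$$

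for all test functions $\phi$. Here $n=\langle H,1\rangle$ and $u=\langle H,v\rangle$ now denote the perturbations. The thermostat differentiates $G$, which need not be smooth, so $H$ is sought as a distribution of order one with finite second moments. The main result is the following.

*Let $G$ be a steady shear state at any shear rate $a>0$, and let $\alpha'<\alpha$. Then $G$ has a finite absolute moment of some order $p\in(2,3]$. For each such $p$ there are $k_0,C>0$ such that, for all $0<k<k_0$, Eq. (7) has a solution $H\neq0$ with*

$$\operatorname{Re}s\ge C^{-1}k^{\max(2/3,\;6-2p)}.\tag{8}$$

*If $p>8/3$, there are two growing modes, with*

$$s_\pm=(ck^2)^{1/3}e^{\pm i\pi/3}+O(k^{p-2}).\tag{9}$$

The proof first controls the tail of $G$, then inverts the kinetic operator uniformly in $k$, and finally analyzes the dispersion relation. Constants may depend on $G$, $a$, $b$, the thermostat, and $p$, but never on $k\in[0,1]$.

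Free flight is described by the inverse of $1+ikv_y+D$,

$$R_k\chi(v)=\int_0^\infty e^{-t-ik\tau v_y}\chi(e^{-tA}v)\,dt,\qquad \tau=\frac{1-e^{-\alpha t}}{\alpha}.\tag{10}$$

The matrices $e^{-tA}$ are uniformly bounded and tend to zero. Integrated along characteristics, the steady equation reads

$$\langle G,\chi\rangle=\tfrac12\langle G,KR_0\chi\rangle.\tag{11}$$

Thus $G$ is the law of $e^{-tA}v'$ when $v,v_*$ are drawn from $G$, $\sigma$ from $b$, and $t$ from $e^{-t}dt$. Nonzero orbits of $e^{-tA}$ do not intersect themselves, so $G$ can have an atom only at the origin. The mass of such an atom equals its own square. Since $T>0$, $G$ has no atoms.

Bobylev's identity [12] turns (11) into an equality in law,

$$\xi\cdot v\overset{\rm law}{=}\xi_+\cdot v+\xi_-\cdot v_*,\qquad \xi_\pm=(e^{-tA^T}\xi)^\pm,\qquad \xi^\pm=\tfrac12(\xi\pm|\xi|\sigma).\tag{12}$$

Here $\sigma$ is drawn from $b$ about the direction of the vector being split. The average over $t$ and $\sigma$ is denoted by $\mathbb E$.

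*The state has a moment of order higher than two.* We use a size-biased walk, as in the theory of smoothing transforms [13]. Let $\hat G$ be the characteristic function of $G$, which is real. Put $q=\frac12\xi\cdot P\xi$ and $r=1-(1-\hat G)/q$. Then $0<r\le1$, with $r\to0$ at the origin and $r\to1$ at infinity. By (12),

$$\hat G(\xi)=\mathbb E\,\hat G(\xi_+)\hat G(\xi_-),\qquad q(\xi)=\mathbb E[q(\xi_+)+q(\xi_-)].$$

The second identity defines a Markov chain $\xi_0,\xi_1,\dots$ in which the step $\xi\to\xi_\pm$ carries the extra weight $q(\xi_\pm)/q(\xi)$. The chain commutes with dilations, and $|\xi_{j+1}|\le C_1|\xi_j|$ with $C_1\ge1$. Writing $\mathbf E$ for its expectation, the first identity becomes

$$r(\xi_0)=\mathbf E\,r(\xi_1)+\iota(\xi_0),\qquad \iota(\xi)=\frac{\mathbb E[(1-\hat G(\xi_+))(1-\hat G(\xi_-))]}{q(\xi)}.\tag{13}$$

We have $0\le\iota\le C|\xi|^2$. For some $c_1>0$ we also have $r\ge c_1$ on $|\xi|\ge1$ and $\iota\ge c_1|\xi|^2$ on $|\xi|\le1$. The last bound follows by keeping only large $t$, where $1-\hat G(\xi_\pm)\ge q(\xi_\pm)/2$.

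Let $\bar r(\varrho)=\sup_{|\xi|\le\varrho}r$, and fix $\Lambda>1$ with $\bar r(1/\Lambda)\le c_1/2$. Start the chain in $|\xi_0|\le\varrho/\Lambda$, and let $j_*$ be the first index with $|\xi_j|>\varrho$. Iterating (13) along the rescaled chain $\xi_j/\varrho$ gives

$$\mathbf E\sum_{j<j_*}|\xi_j/\varrho|^2+\Pr(j_*<\infty)\le\tfrac12 .$$

In particular, $\xi_j\to0$ almost surely on the event $j_*=\infty$. Iterating (13) along the chain itself now gives

$$\bar r(\varrho/\Lambda)\le C\varrho^2+\tfrac12\bar r(C_1\varrho)\qquad(\varrho>0).$$

Therefore $\bar r(\varrho)\le C\varrho^{\epsilon_0}$ for some $\epsilon_0>0$. For $2<p<4$, the moment $\langle G,|\xi\cdot v|^p\rangle$ is a constant multiple of $\int_0^\infty(qr)(t\xi)\,t^{-1-p}dt$. This is finite when $p<2+\epsilon_0$.

From now on fix any $p\in(2,3]$ for which the moment is finite, and put $\epsilon=p-2$ and $w=1+|v|$.

*This moment supplies a contracting weight.* Define

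$$m(\xi)=\langle G,|\xi\cdot v|^p\rangle,\qquad \mathcal U(\xi)=\int b(\hat\xi\cdot\sigma)\iint|\xi^+\!\cdot v+\xi^-\!\cdot v_*|^p\,G(dv)G(dv_*)\,d\sigma .$$

Both are continuous, homogeneous of degree $p$, and positive away from zero. By (12), $m(\xi)=\int_0^\infty e^{-t}\,\mathcal U(e^{-tA^T}\xi)\,dt$.

For $p>2$ and $x_1x_2\ne0$, the mean of $|x_1+x_2|^p$ and $|x_1-x_2|^p$ strictly exceeds $|x_1|^p+|x_2|^p$. Since $G$ is even and the unit sphere is compact, there is $\kappa_0<1$ such that

$$\int b(\hat\xi\cdot\sigma)[m(\xi^+)+m(\xi^-)]\,d\sigma\le\kappa_0\,\mathcal U(\xi),\qquad \mathbb E[m(\xi_+)+m(\xi_-)]\le\kappa_0\,m(\xi).\tag{14}$$

Let $\bar v$ be $v$ with its $x$ and $y$ components interchanged. This interchange turns $A$ into $A^T$. Hence $U(v)=1+\mathcal U(\bar v)$ satisfies $R_0U=1+m(\bar v)$, and $U$ is comparable to $w^p$. As $|v|\to\infty$, dominated convergence allows $v_*$ to be set to zero in (6), with an error $o(|v|^p)$. By (14),

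$$\limsup_{|v|\to\infty}KR_0U/U\le\kappa_0<1.\tag{15}$$

Let $\mathcal C$ be the space of continuous functions with finite norm $\|\phi\|=\sup|\phi|/U$. Let $\mathcal Y_k$ be the space of $C^1$ functions with finite norm

$$\|\phi\|_k=\|\phi\|+[\phi]_k,\qquad [\phi]_k=\sup\frac{|\nabla\phi|}{w^{p-1}+kw^p}.$$

The operator $R_k$ is bounded on both spaces, uniformly in $k$, and so is $K$. To see this for $K$, differentiate (6) in a unit direction $e$ while turning $\sigma$ together with $\hat g$ in the plane of $\hat g$ and $e$. Then $b(\hat g\cdot\sigma)$ is unchanged, $\sigma$ moves with speed at most $1/|g|$, and $v',v_*'$ move with speed at most one. The bounds follow from $w(v'),w(v_*')\le w(v)w(v_*)$. The point $v_*=v$ does not contribute, because $G$ has no atoms.

*The gain term is the sum of a small part and a smoothing part.* More precisely, for every $\eta>0$ we can write $K=K'+K''$ with

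$$\|K'\phi\|\le\eta\|\phi\|,\qquad [K'\phi]_k\le\eta[\phi]_k+C_\eta\|\phi\|,\qquad \|K''R_k\chi\|_k\le C_\eta\|\chi\|.\tag{16}$$

Splittings of this type go back to Lions [14]; see also Ref. [15]. Here we need a gain of one power of $w$ along with the derivative. It comes from the transversality of free flight to the collision sphere.

Write (6) as the integral of $b_s\,\phi(v')$, where $b_s(x)=b(x)+b(-x)$. Choose a smooth $b_1$ close to $b_s$ in $L^1(d\sigma)$. Choose also a smooth $\vartheta$ with values in $[0,1]$, equal to zero on $[-1,1]$ and to one outside $[-2,2]$. Define $K''$ by replacing $b_s$ with $b_1\zeta$, where

$$\zeta=\mathbf 1_{|v_*|\le1/\delta}\;\vartheta(|g|/\delta)\,\vartheta(N/\delta'),\qquad N=\frac{\sigma\cdot Av'}{|g|}=\tfrac12\sigma\cdot A(\sigma+\mathsf z),\qquad \mathsf z=\frac{v+v_*}{|g|}.$$

Where the first two factors of $\zeta$ are nonzero, $|\mathsf z|\le C_\delta$ and $w(v)\le C_\delta|g|$.

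For fixed $\mathsf z$, the function $N$ is analytic in $\sigma$ and has a nonzero even part, so its zero set is null. By compactness, the measure of $\{\sigma:|N|\le2\delta'\}$ tends to zero with $\delta'$, uniformly in $|\mathsf z|\le C_\delta$. Since $G$ has no atoms, we can choose $b_1$, then $\delta$, then $\delta'$ to make

$$\sup_v\int G(dv_*)\,w(v_*)^p\int\big[\,|b_s-b_1|+|b_1|(1-\zeta)\,\big]d\sigma$$

as small as we please. This gives the first bound in (16). The second follows by differentiating with rotating $\sigma$ as above, since the derivative of $\zeta$ is then at most $C_\eta/w$.

For the third bound, differentiate $K''\phi$ at fixed $\sigma$. The derivative of $b_1\zeta$ is at most $C_\eta/w$. Split the derivative $\dot v=\frac12[e+(\hat g\cdot e)\sigma]$ of $v'$ as

$$\dot v=\frac{\dot v\cdot\sigma}{|g|N}\,Av'+\dot v_\perp,\qquad \dot v_\perp\cdot\sigma=0 .$$

The first part produces $(D\phi)(v')$ with a coefficient at most $C_\eta/w$. The second produces $(2/|g|)\,\dot v_\perp\cdot\nabla_\sigma[\phi(v')]$, which we integrate by parts on the sphere. On the support of $\zeta$, the field $\dot v_\perp$ and its $\sigma$ derivatives are bounded. Thus $\nabla K''\phi$ is an integral of $\phi(v')$ and $(D\phi)(v')$ over $|v_*|\le1/\delta$, with coefficients at most $C_\eta/w$.

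For $\phi=R_k\chi$ we have $D\phi=\chi-(1+ikv_y)\phi$, and the third bound follows for $\chi\in C^1$. Locally uniform approximation extends it to all $\chi\in\mathcal C$.

*Galilean and scale invariance give two exact identities.* The inner integral in (6) is symmetric in $v$ and $v_*$, and it commutes with simultaneous translations and dilations of both. Hence

$$\langle G,\nabla K\phi\rangle=\tfrac12\langle G,K\nabla\phi\rangle,\qquad \langle G,v\cdot\nabla K\phi\rangle=\tfrac12\langle G,K(v\cdot\nabla\phi)\rangle,\tag{17}$$

for $\phi\in\mathcal Y_k$ and $\phi\in\mathcal Y_0$, respectively. Since $v\cdot\nabla$ commutes with $R_0$, Eqs. (11) and (17) give

$$\Theta(L\phi)=0\qquad(\phi\in R_0\mathcal Y_0).\tag{18}$$

For $C^1$ functions whose gradients are $O(w^p)$, define

$$J(\chi,\phi)=\big\langle G,\ \nabla\chi-\tfrac12K\nabla\phi-A^T\nabla\phi\big\rangle .$$

If $\phi=R_0\chi$, then $\nabla\phi=R_0(\nabla\chi-A^T\nabla\phi)$. So (11) gives

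$$J(\chi,R_0\chi)=0.\tag{19}$$

Next we isolate the slow modes. The operator $L$ preserves the space $\mathcal P$ of polynomials of degree at most two. With $M$ symmetric and $M^\circ$ its traceless part,

$$L1=0,\qquad Lv=-Av,\qquad L(v\cdot Mv)=-v\cdot(A^TM+MA+\nu M^\circ)v-\nu\operatorname{tr}(M^\circ P).$$

Let $W$ be the multiple of $\bar v\cdot P\bar v$ with $\langle G,W\rangle=\Theta(W)=1$. By (3), $LW$ is a constant $\beta$, and

$$\beta=\langle G,DW\rangle=2\alpha+a\langle G,v_y\partial_{v_x}W\rangle.\tag{20}$$

The multiples of $W$ are the only quadratic forms that $L$ maps to constants. Indeed, $M\mapsto A^TM+MA+\nu M$ is invertible, so such a form is determined by its trace.

Put $\ell_0(\phi)=\phi(0)$ and $\ell_1(\phi)=\langle G,\phi\rangle-\phi(0)$, and define

$$\tilde L\phi=L\phi-\ell_0(\phi)-\ell_1(\phi)W,\qquad \tilde K=\tilde L+1+D,\qquad \mathcal T_k=\tilde KR_k .$$

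The operator $\tilde L$ is invertible on $\mathcal P$. For if $\tilde L\phi=0$, then (18) gives $\ell_1(\phi)=0$, so $L\phi$ is constant. Thus $\phi$ is a combination of $1$ and $W$. The coefficient of $W$ is $\ell_1(\phi)=0$, and $\tilde L1=-1$ forces $\phi=0$.

*For small $k$, the operator $1-\mathcal T_k$ is invertible on $\mathcal C$ and on $\mathcal Y_k$, with bounds independent of $k$.* Write $\mathcal T_k=\mathcal T'+\mathcal T''$ with $\mathcal T'=K'R_k$, and fix $\eta$ small. By (16):

- $\mathcal T'$ has norm at most $\frac12$ on $\mathcal C$;
- the series for $(1-\mathcal T')^{-1}$ converges on both spaces, uniformly in $k$;
- $\mathcal T''$ maps $\mathcal C$ into $\mathcal Y_k$ with a uniform bound.

The finite-rank terms in $\tilde K$ grow only quadratically, and $|R_k\chi|\le\|\chi\|R_0U$. So (15) gives $\kappa\in(\frac12,1)$ and $v_0$ such that

$$|\mathcal T_k\chi(v)|\le\kappa\,\|\chi\|\,U(v)\qquad(|v|\ge v_0).\tag{21}$$

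Let $\theta$ be a compactly supported cutoff with values in $[0,1]$, equal to one on $|v|\le v_0$. In the decomposition

$$\mathcal T_k=\theta\mathcal T''+[\theta\mathcal T'+(1-\theta)\mathcal T_k],$$

the first term is compact on $\mathcal C$ by the Arzelà–Ascoli theorem. The bracket has norm at most $\kappa$. Hence $1-\mathcal T_k$ is Fredholm of index zero on $\mathcal C$, and also on the invariant subspace $\mathcal C^0$ of functions that are $o(U)$. Inverting one minus the bracket shows that every null vector lies in $\mathcal C^0$.

At $k=0$ there is no null vector. Otherwise a nonzero complex measure $\mu$ with finite $p$th moment would annihilate $(1-\mathcal T_0)\mathcal C^0$. This range contains $\mathcal P$, so $|\hat\mu(\xi)|\le C|\xi|^p$. Testing with $\chi=e^{i\xi\cdot v}$ gives

$$\hat\mu(\xi)=\mathbb E[\hat\mu(\xi_+)\hat G(\xi_-)+\hat G(\xi_+)\hat\mu(\xi_-)].$$

By (14), $\sup|\hat\mu|/m\le\kappa_0\sup|\hat\mu|/m$, which forces $\mu=0$. This is the Fourier metric argument of Ref. [16], with $m$ as the weight.

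Suppose now that $k_j\to0$, $\|\chi_j\|=1$, and $\|(1-\mathcal T_{k_j})\chi_j\|\to0$. Then $\chi_j=(1-\mathcal T')^{-1}\mathcal T''\chi_j+o(1)$ in $\mathcal C$, and the first term is bounded in $\mathcal Y_{k_j}$. A subsequence therefore converges locally uniformly to some $\chi\in\mathcal C$. By (21), the supremum of $|\chi_j|/U$ is attained in $|v|\le v_0$ for large $j$, so $\chi\ne0$. Dominated convergence gives $\chi=\mathcal T_0\chi$, a contradiction.

This proves a uniform lower bound for $1-\mathcal T_k$ on $\mathcal C$ at small $k$, and index zero gives invertibility. Finally, the solution of $(1-\mathcal T_k)\chi=\psi$ satisfies $\chi=(1-\mathcal T')^{-1}(\psi+\mathcal T''\chi)$. This gives the bound on $\mathcal Y_k$.

By a Neumann series there is now $0<s_0<\min(\alpha,1)$, independent of small $k$, such that for $|s|\le s_0$ the equation $(s+ikv_y-\tilde L)\phi=\psi$ is solved by

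$$\phi_\psi=R_k\chi,\qquad \chi=(1-\mathcal T_k+sR_k)^{-1}\psi.\tag{22}$$

The solution is analytic in $s$ and uniformly bounded on both spaces. At $k=s=0$, Eq. (18) gives

$$\Theta(\psi)=\ell_1(\phi_\psi).\tag{23}$$

We use (23) to extend $\Theta$ to a bounded functional on $\mathcal C$.

For $\psi\in\mathcal P$, the solutions $\chi^0,\phi^0$ at $k=0$ also lie in $\mathcal P$. We have $|e^{-ik\tau v_y}-1|\le C(kw)^\epsilon$ and $kw^2\le k^\epsilon(w^{p-1}+kw^p)$. Thus (10) gives $\|(R_k-R_0)\chi^0\|_k\le Ck^\epsilon$, and (22) yields

$$\|\chi-\chi^0\|_k+\|\phi_\psi-\phi^0\|_k\le Ck^\epsilon.\tag{24}$$

*The flow velocity enters only through its gradient.* Precisely, for even $\psi\in\mathcal P$,

$$\Gamma_\psi:=\langle G,\nabla\phi_\psi\rangle=-ik(s+A^T)^{-1}\langle G,\nabla(v_y\phi^0)\rangle+O(k^{1+\epsilon}).\tag{25}$$

This is one power of $k$ better than (24). The gain is needed because $u_x$ will be of order $n/k$.

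Put $\omega=e^{ikv_y/\alpha}$ and $\phi=\phi_\psi$. Equation (10) shows that $\omega\phi=R_0(\omega\chi)$, so $J(\omega\chi,\omega\phi)=0$ by (19). Also, $\chi-K\phi+s\phi$ is an even polynomial, so (17) gives $J(\chi,\phi)=-(s+A^T)\Gamma_\psi$. Therefore

$$(s+A^T)\Gamma_\psi=J\big((\omega-1)\chi,(\omega-1)\phi\big).$$

For any $h\in\mathcal Y_k$ and any fixed $h^0\in\mathcal P$,

$$|\nabla[(\omega-1)h]|\le Ck\|h\|_kw^p,\qquad |\nabla[(\omega-1-ikv_y/\alpha)h^0]|\le Ck^{1+\epsilon}w^p .$$

With (24), these bounds give

$$(s+A^T)\Gamma_\psi=(ik/\alpha)\,J(v_y\chi^0,v_y\phi^0)+O(k^{1+\epsilon}).$$

Now $(1+D)(v_y\phi^0)=v_y\chi^0+\alpha v_y\phi^0$. Hence (19) gives $J(v_y\chi^0,v_y\phi^0)=-\alpha\langle G,\nabla(v_y\phi^0)\rangle$, which proves (25).

The modes can now be constructed by a finite-dimensional reduction, in the spirit of the equilibrium theory [17]. Given $n$, $u$, and $E$, define a bounded functional $H$ on $\mathcal Y_k$ by

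$$\langle H,\psi\rangle=n[\ell_0(\phi_\psi)-2\alpha'\Theta(\phi_\psi)]+E\,\ell_1(\phi_\psi)+\alpha u\cdot\Gamma_\psi.\tag{26}$$

Elements of $\mathcal P$, and bounded functions with bounded gradient, are limits in $\mathcal Y_k$ of their smooth truncations. So $H$ defines a distribution of order one, and its values on these functions are determined by that distribution.

The space $R_k\mathcal Y_k$ contains all test functions, as well as $1$ and the components of $v$. For $\phi$ in this space, (26) gives Eq. (7) with the additional terms

$$(n-\langle H,1\rangle)\,\ell_0(\phi)+(E-\langle H,W\rangle)\,\ell_1(\phi)$$

on its right side. Thus $H$ is a mode provided its moments against $1$, $v$, and $W$ equal $n$, $u$, and $E$.

It suffices to impose

$$sn+iku_y=0,\qquad su+au_ye_x+ik\langle H,v_yv\rangle=0,\qquad E=\langle H,W\rangle.\tag{27}$$

Indeed, taking $\phi=v$ and subtracting the second of Eqs. (27) gives $(s+A)(\langle H,v\rangle-u)=0$, so $\langle H,v\rangle=u$. Taking $\phi=1$ then gives $(s+1)(\langle H,1\rangle-n)=0$. For $d=3$ we set $u_z=0$, and the $z$ equation holds by symmetry.

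Introduce a new unknown $B$ by setting $iku_y=-sn$ and $iku_x=an+B$. For $\psi_1=v_xv_y$, $\psi_2=v_y^2$, and $\psi_3=W$, write

$$\langle H,\psi_j\rangle=X_jn+Y_jB+Z_jE .$$

By (24) and (25), these coefficients are analytic in $|s|\le s_0$ and lie within $O(k^\epsilon)$ of their limits at $k=0$. They are real for real $s$. This is because all the operators commute with $\phi(v)\mapsto\overline{\phi(-v)}$, which makes $\Gamma_\psi$ purely imaginary and the other terms real.

Only three limits are needed. For $\psi=W$ we have $\phi^0=W/(1+s)+\beta/(1+s)^2$, so

$$\Delta:=1-Z_3=\frac{s}{1+s}+O(k^\epsilon).\tag{28}$$

At $s=0$, Eqs. (25), (20), and (23), together with $Ae_x=\alpha e_x$, give

$$X_3\to\beta-2\alpha'-a\langle G,v_y\partial_{v_x}W\rangle=2(\alpha-\alpha'),\qquad Z_2\to\Theta(v_y^2)=P_{yy}.\tag{29}$$

Equations (27) now take the form

$$\begin{pmatrix}s^2+k^2X_2&k^2Y_2&k^2Z_2\\-k^2X_1&s-k^2Y_1&-k^2Z_1\\-X_3&-Y_3&\Delta\end{pmatrix}\begin{pmatrix}n\\B\\E\end{pmatrix}=0.\tag{30}$$

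Every zero of the determinant $F(s)$ gives a mode with $(n,u,E)\ne0$. Expanding the determinant,

$$F=s^3\Delta+k^2s\,\Phi+O(k^4),\qquad \Phi=X_2\Delta+Z_2X_3-s(Y_1\Delta+Z_1Y_3).\tag{31}$$

By (28) and (29), $\Phi(0)=c+O(k^\epsilon)$.

It remains to locate the zeros. By Rouché's theorem, $F$ has exactly four zeros in $|s|<s_0$. Likewise $\Delta$ has exactly one, $s_*=O(k^\epsilon)$. Let $\mathcal Q$ be the monic quartic with the same zeros as $F$. Its coefficients are real.

The power sums of these zeros are the integrals of $s^jF'/(2\pi iF)$ around $|s|=s_0$. They differ by $O(k^2)$ from those for $s^3\Delta$. Hence $\mathcal Q=s^3(s-s_*)+O(k^2)$, coefficient by coefficient. The analytic function $\mathcal Q/F$ equals $1+s+O(k^\epsilon)$ on the circle, and therefore inside it. Using (31) for $F(0)$ and $F'(0)$, we obtain

$$\mathcal Q=s^4+O(k^\epsilon)\,s^3+O(k^2)\,s^2+[c+O(k^\epsilon)]\,k^2s+O(k^4).\tag{32}$$

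This polynomial changes sign between $\pm Ck^2$ for large $C$, so it has a real root of size $O(k^2)$. Dividing out that root leaves the real cubic

$$s^3+\gamma_2s^2+\gamma_1k^2s+\gamma_0k^2,\qquad \gamma_2=O(k^\epsilon),\quad\gamma_1=O(1),\quad\gamma_0=c+O(k^\epsilon).\tag{33}$$

Since $c>0$, the cubic has a negative root $-\lambda$. The size of its coefficients gives $\lambda\le Ck^{\min(\epsilon,2/3)}$. The other two roots satisfy

$$s_+s_-=\frac{\gamma_0k^2}{\lambda},\qquad s_++s_-=\frac{k^2(\gamma_0-\gamma_1\lambda)}{\lambda^2}.\tag{34}$$

Both quantities are positive for small $k$, so both roots have positive real part. The larger real part is at least $ck^2/(4\lambda^2)$, which proves (8).

If $\epsilon>2/3$, set $s=k^{2/3}x$. The cubic becomes $x^3+c$, up to coefficients of size $O(k^{\epsilon-2/3})$. Its roots are simple, and (9) follows. This completes the proof.

The result applies well outside the Navier–Stokes regime. The homogeneous part of the fourth-moment equations is the action on quartic forms of

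$$\mathcal L_0h=\int b(\hat\xi\cdot\sigma)[h(\xi^+)+h(\xi^-)]\,d\sigma-h-A^T\xi\cdot\nabla_\xi h .$$

Suppose that, with $\alpha$ given by (4), all its eigenvalues have negative real part. Then $m_4=\int_0^\infty e^{t\mathcal L_0}|\xi|^4dt$ is a positive quartic form that satisfies the second of Eqs. (14) with some constant below one. Consider characteristic functions with the symmetries of the flow and of the form $\hat f=1-q+O(|\xi|^4)$, with $P$ given by (3). On them, the map $\hat f\mapsto\mathbb E\,\hat f(\xi_+)\hat f(\xi_-)$ is a contraction in the complete metric $\sup|\hat f_1-\hat f_2|/m_4$. This is the fixed-point argument of Ref. [8] with an adapted weight. It yields a steady state with finite fourth moments, for which (9) holds with error $O(k)$.

For the $r^{-4}$ potential in three dimensions, the eigenvalue condition holds up to $a\approx6.8\nu$ [10]. By continuity, it holds at any smaller value of $a/\nu$ once the cutoff angle is small enough. We do not claim that a state of finite temperature exists for every $a$, but any such state is unstable. For the local thermostat at small shear rates and $d=3$, Eq. (5) reduces to $c\simeq4a^2T/(3\nu)$, in agreement with the Navier–Stokes coefficient of Ref. [4].

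There is also a consequence for the nonlinear equation with constant friction. The linear map that sends $(n,u,E)$ to the corresponding moments of (26) has eigenvalue one at a growing mode. A fixed vector of its transpose gives the coefficients of a nonzero combination $\psi$ of $1$, $v$, and $W$, for which $\phi=\phi_\psi$ satisfies

$$(s+ikv_y-L)\phi=\alpha\,v\cdot\langle G,\nabla\phi\rangle .$$

Choose a smooth, compactly supported probability density $f_1$ with $\langle f_1,\phi\rangle\ne0$. Let $f$ be any weak solution of (1), of period $2\pi/k$, with initial value $(1-\delta)G+\delta f_1(1+\cos ky)$. Let $\mathcal A(t)$ be the spatial average of $e^{-iky}\langle f,\phi\rangle$, so that $\mathcal A(0)=\frac\delta2\langle f_1,\phi\rangle$.

As long as $\sup_y\langle|f-G|,w^p\rangle\le\eta\le\frac12$, testing (1) with $e^{-iky}\phi$ gives

$$|\dot{\mathcal A}-s\mathcal A|\le C\eta^2,\qquad|\mathcal A|\le C\eta .$$

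The test is justified by truncation, since $\phi$, $\nabla\phi$, and $(ikv_y+D)\phi$ are all $O(w^p)$. Take $\eta=c_2\sqrt\delta$ with $c_2$ small, where the constants may now depend on $k$. Then $|\mathcal A(t)|\ge\frac12|\mathcal A(0)|e^{t\operatorname{Re}s}$, and the two bounds on $\mathcal A$ eventually conflict. Thus this perturbation of size $\delta$ exceeds $c_2\sqrt\delta$ within a time $(2\operatorname{Re}s)^{-1}\ln(1/\delta)+C$. In particular, no estimate bounding the deviation by a constant times its initial size can hold in a long box.

Several questions remain. Growth to a size independent of $\delta$ has not been proved, nor has convergence to the standing wave seen in the simulations of Ref. [4]. For $p\le8/3$ we do not know whether the exponent in (8) is sharp. There the coefficient $\gamma_2$ may describe fractional heat conduction, as occurs for other kinetic equations with algebraic tails [18]. Finally, the proof uses the angular cutoff and the scale invariance of Maxwell molecules. It does not cover hard spheres or the dense fluids considered in Ref. [6].

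---

[1] A. W. Lees and S. F. Edwards, J. Phys. C **5**, 1921 (1972).

[2] M. Lee, J. W. Dufty, J. M. Montanero, A. Santos, and J. F. Lutsko, Phys. Rev. Lett. **76**, 2702 (1996).

[3] M. Lee and J. W. Dufty, Phys. Rev. E **56**, 1733 (1997).

[4] J. M. Montanero, A. Santos, M. Lee, J. W. Dufty, and J. F. Lutsko, Phys. Rev. E **57**, 546 (1998).

[5] V. Garzó, Phys. Rev. E **73**, 021304 (2006); J. Phys. A **40**, 10729 (2007).

[6] Wm. G. Hoover and C. G. Hoover, arXiv:1203.1374.

[7] R. D. James, A. Nota, and J. J. L. Velázquez, Arch. Ration. Mech. Anal. **231**, 787 (2019).

[8] A. Bobylev, A. Nota, and J. J. L. Velázquez, Commun. Math. Phys. **380**, 409 (2020).

[9] R. Duan and S. Liu, Arch. Ration. Mech. Anal. **242**, 1947 (2021); arXiv:2112.11599; R. Duan, S. Liu, and S. Shen, arXiv:2509.13921.

[10] A. Santos, V. Garzó, J. J. Brey, and J. W. Dufty, Phys. Rev. Lett. **71**, 3971 (1993); A. Santos and V. Garzó, Physica A **213**, 409 (1995).

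[11] C. Truesdell, J. Rational Mech. Anal. **5**, 55 (1956).

[12] A. V. Bobylev, Sov. Sci. Rev. C Math. Phys. **7**, 111 (1988).

[13] R. Durrett and T. M. Liggett, Z. Wahrsch. Verw. Gebiete **64**, 275 (1983); R. Lyons, in *Classical and Modern Branching Processes* (Springer, New York, 1997), p. 217.

[14] P.-L. Lions, J. Math. Kyoto Univ. **34**, 391 (1994).

[15] M. P. Gualdani, S. Mischler, and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).

[16] E. Gabetta, G. Toscani, and B. Wennberg, J. Stat. Phys. **81**, 901 (1995).

[17] R. S. Ellis and M. A. Pinsky, J. Math. Pures Appl. **54**, 125 (1975).

[18] A. Mellet, S. Mischler, and C. Mouhot, Arch. Ration. Mech. Anal. **199**, 493 (2011).
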